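\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}_q}

\title{Elementary Constructions of MDS Symbol-Pair Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Ge, Zhang, Zhang and Zhang obtained three families of linear maximum distance separable (MDS) symbol-pair codes over $\F$, using Hall's theorem, ovoids and elliptic curves. We give short proofs of all three existence theorems which need only linear algebra. For pair-distance $5$, an explicit cyclic word orders the points of the projective plane and gives the exact range $5\le n\le q^2+q+1$. For pair-distance $6$ and $q\ge3$, two interleaved rook tours give every length $6\le n\le 2q^2-2q+4$. For any pair-distance $d\ge5$, two interleaved Reed--Solomon codes with one shared parity check give every length $d\le n\le 2q$. For large $q$, the last two ranges are about twice as long as the original ones.
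\end{abstract}

\medskip
\noindent{\it Key words\/}: Symbol-pair codes, MDS codes, interleaving, rook tours, Reed--Solomon codes.

\noindent{\it Mathematics subject classifications\/}: 94B25, 94B60.

\section{Introduction}

In a dense storage medium, the reading device may be unable to isolate a single symbol, and may return overlapping pairs of symbols instead. Cassuto and Blaum \cite{CB} introduced the pair-distance to measure how well a code corrects errors in such reads. Chee et al.\ \cite{CJKWY} proved a Singleton-type bound for this distance. A $q$-ary code of length $n$ and pair-distance $d$ which attains their bound is called an MDS $(n,d)_q$ symbol-pair code.

Ding, Ge, Zhang, Zhang and Zhang \cite{DGZZZ} constructed the three families in the first three rows of Table \ref{tab}, and showed that the first range is best possible for linear codes. Here $\delta(q)\in\{0,1\}$ is a correction term from the maximal number of points on an elliptic curve over $\F$. The other rows list the results closest to ours; a fuller table is given in \cite{HZWL}.

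\begin{table}[h]
\caption{Some earlier families of MDS $(n,d)_q$ symbol-pair codes\label{tab}}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $q$ & $n$ & Reference\\\hline
$5$ & prime power & $5\le n\le q^2+q+1$ & \cite{DGZZZ,DZG}\\\hline
$6$ & prime power, $q\ge3$ & $6\le n\le q^2+1$ & \cite{DGZZZ}\\\hline
$\ge7$ & prime power & $d\le n\le q+\lfloor2\sqrt q\rfloor+\delta(q)-3$ & \cite{DGZZZ}\\\hline
$6$ & odd prime & $n=q^2+q$ or $2q^2-2q$ & \cite{KZZLC}\\\hline
even, $\ge6$ & prime power & $n$ even, $d<n\le 2q+2$ & \cite{CJKWY}\\\hline
odd & prime power & $n$ even, $d<n\le 2q$ & \cite{LELP}\\\hline
\end{tabular}
\end{center}
\end{table}

The proofs in \cite{DGZZZ} start from a point set in which any $d-3$ points are independent, and then order it so that any $d-2$ cyclically consecutive points are independent. The ordering takes most of the work, with several cases and local repairs. Ding, Zhang and Ge \cite{DZG} later shortened the proof for $d=5$ by using the lines through a point. Their argument has separate procedures for odd and even $q$, and chooses points so as to avoid collinearities at the junctions. Such orderings are also the subject of a general theorem of McGuinness \cite{McG} on paving matroids, which we do not use.

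We prove the following statements for every prime power $q$:
\begin{enumerate}
\item linear MDS $(n,5)_q$ symbol-pair codes exist exactly when $5\le n\le q^2+q+1$;
\item linear MDS $(n,6)_q$ symbol-pair codes exist when $q\ge3$ and $6\le n\le 2q^2-2q+4$;
\item linear MDS $(n,d)_q$ symbol-pair codes exist when $5\le d\le n\le 2q$.
\end{enumerate}
These contain the three theorems of \cite{DGZZZ} in full, because
\[
q^2+1<2q^2-2q+4
\quad\text{and}\quad
q+\lfloor2\sqrt q\rfloor+\delta(q)-3\le 2q-(\sqrt q-1)^2-1<2q.
\]

For the first statement we keep the idea, from \cite{DZG} and a remark in \cite{DGZZZ}, of alternating between lines through a point. We arrange the lines so that the choice of points on them is irrelevant and no junction needs repair. For the other two we drop the requirement that any $d-3$ points be independent, since a word with scattered nonzero entries has large pair-weight anyway. Exploiting this by interleaving is an idea of Cassuto and Blaum \cite{CB}. It was applied to Reed--Solomon codes in \cite{CJKWY}, and Luo et al.\ \cite{LELP} reached odd pair-distances with matrix-product codes. Thus the third statement is known for even $n$. What we add is one short argument for all parities of $n$ and $d$, which makes elliptic curves unnecessary.

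Section \ref{sec2} collects the basic facts. The three statements are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, which are independent of each other, and Section \ref{sec6} contains closing remarks.

\section{Preliminaries}\label{sec2}

Let $q$ be a prime power and $n\ge5$. The positions $0,1,\dots,n-1$ of a vector ${\bf c}\in\F^n$ are arranged on a cycle, so that $n-1$ is followed by $0$. We write $w_H({\bf c})$ for the Hamming weight and
\[
w_p({\bf c})=|\{i:(c_i,c_{i+1})\ne(0,0)\}|
\]
for the pair-weight. The pair-distance of two vectors is the pair-weight of their difference. So the pair-distance of a linear code is the least pair-weight of a nonzero codeword. A \emph{run} of ${\bf c}$ is a maximal set of cyclically consecutive positions with nonzero entries. The next facts are standard.

\begin{proposition}\label{weight}
Let ${\bf c}\in\F^n$ be nonzero.
\begin{enumerate}
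\item[(a)] If $w_H({\bf c})=n$, then $w_p({\bf c})=n$. Otherwise $w_p({\bf c})$ equals $w_H({\bf c})$ plus the number of runs of ${\bf c}$.
\item[(b)] If all positions in the support of ${\bf c}$ have the same parity, then $w_p({\bf c})=2w_H({\bf c})$, unless $n$ is odd and $c_{n-1}c_0\ne0$, in which case $w_p({\bf c})=2w_H({\bf c})-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The pair $(c_i,c_{i+1})$ is nonzero exactly when $i$ is in the support or immediately precedes a run. This gives (a). Part (b) follows, since two positions of the same parity are adjacent only when $n$ is odd and they are $n-1$ and $0$.
\end{proof}

In a linear code of pair-distance $d$, a codeword that vanishes on $n-d+2$ consecutive positions has pair-weight at most $d-1$, and so is zero. Hence the dimension is at most $n-d+2$. This is the linear case of the Singleton bound of \cite{CJKWY}, and the code is an MDS $(n,d)_q$ symbol-pair code when equality holds.

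\begin{lemma}\label{crit}
Let $5\le d\le n$, and let $\mathcal C\subseteq\F^n$ be defined by $d-2$ homogeneous linear equations. If every nonzero word of $\mathcal C$ has pair-weight at least $d$, then $\mathcal C$ is a linear MDS $(n,d)_q$ symbol-pair code.
\end{lemma}
\begin{proof}
If $d'\ge d$ is the pair-distance of $\mathcal C$, then $n-d+2\le\dim\mathcal C\le n-d'+2$. So equality holds throughout.
\end{proof}

In Sections \ref{sec4} and \ref{sec5} we split a vector ${\bf c}$ into its even and odd parts,
\[
{\bf u}=(c_0,c_2,c_4,\dots)\in\F^{\lceil n/2\rceil},\qquad
{\bf v}=(c_1,c_3,c_5,\dots)\in\F^{\lfloor n/2\rfloor},
\]
both indexed from $0$.

\section{MDS symbol-pair codes with pair-distance 5}\label{sec3}

\begin{lemma}\label{nec}
The length of a linear MDS $(n,5)_q$ symbol-pair code satisfies $5\le n\le q^2+q+1$.
\end{lemma}
\begin{proof}
The pair-distance is at most $n$, so $n\ge5$. The code has a parity check matrix with three rows. A word of Hamming weight at most $2$ has pair-weight at most $4$, so the columns represent distinct points of $PG(2,q)$.
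\end{proof}

Conversely, by Proposition \ref{weight}(a), a nonzero word of pair-weight at most $4$ has Hamming weight at most $2$ or is supported on three cyclically consecutive positions. By Lemma \ref{crit}, it therefore suffices to find
\begin{equation}\label{goal}
\text{$n$ distinct points of $PG(2,q)$, no three cyclically consecutive ones collinear,}
\end{equation}
and to use them as the columns of a parity check matrix.

Fix a point $O$, and label the lines through $O$ by the \emph{letters} $0,1,\dots,q$. Each of these lines has $q$ further points. We specify only the line on which each point lies, writing $*$ for $O$ itself. The symbol $*$ does not count as a letter.

\begin{definition}
A cyclic word is \emph{admissible} if it contains $*$ at most once and each letter at most $q$ times, and exactly two different letters appear in any three consecutive positions.
\end{definition}

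\begin{lemma}\label{word}
An admissible word of length $n$ yields points as in \eqref{goal}.
\end{lemma}
\begin{proof}
Replace $*$ by $O$, and replace the occurrences of each letter by distinct points, other than $O$, of the corresponding line. Among any three consecutive points, two span a line through $O$ and the remaining one is off that line.
\end{proof}

For $1\le m\le q$ and positive integers $a_0,\dots,a_m$, consider the cyclic word
\[
W(a_0,\dots,a_m)=(0\,1)^{a_0}\,(1\,2)^{a_1}\cdots(m\;0)^{a_m},
\]
where exponents denote repetition. Three consecutive positions read $xyx$ inside a block, and $xyy$ or $xxy$ across a boundary, with $x\ne y$. The letter $i$ occurs $a_{i-1}+a_i$ times, with subscripts modulo $m+1$. So the word is admissible if all these sums are at most $q$. If moreover $a_0\ge2$, it stays admissible when its initial $0\,1\,0\,1$ is replaced by $0\,1\,{*}\,0\,1$.

\begin{theorem}\label{thm5}
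For a prime power $q$, linear MDS $(n,5)_q$ symbol-pair codes exist exactly when $5\le n\le q^2+q+1$.
\end{theorem}
\begin{proof}
Necessity is Lemma \ref{nec}. For sufficiency, first let $q\ge3$. Start with the exponent sequence $(2,1)$. Append $1$'s, one at a time, until there are $q+1$ entries. Then raise entries by $1$, one at a time, until the sequence is
\[
\bigl(\lceil q/2\rceil,\lfloor q/2\rfloor,\lceil q/2\rceil,\lfloor q/2\rfloor,\dots\bigr).
\]
In this last sequence any two cyclically adjacent entries have sum $q$, since $q+1$ is even when $q$ is odd. While $1$'s are being appended, these sums are at most $3$. So every sequence along the way has $a_0\ge2$ and gives an admissible word. The lengths of these words are $6,8,\dots,q^2+q$, and inserting $*$ gives the lengths $7,9,\dots,q^2+q+1$.

It remains to treat $n=5$, and $q=2$ with $n=6,7$. The words $0\,1\,{*}\,0\,1$ and $W(1,1,1)$ are admissible for every $q$ and have lengths $5$ and $6$. For $q=2$ and $n=7$, the powers $1,\alpha,\dots,\alpha^6$ of a primitive element of $\mathbb F_8\cong\mathbb F_2^3$ satisfy \eqref{goal}, because $\alpha^i,\alpha^{i+1},\alpha^{i+2}$ is a basis for every $i$.
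\end{proof}

For example, the $13$ points of $PG(2,3)$ are ordered by the word
\[
0\,1\,{*}\,0\,1\quad 1\,2\quad 2\,3\,2\,3\quad 3\,0 .
\]

\section{MDS symbol-pair codes from rook tours}\label{sec4}

Let $e,f$ be a basis of $\F^2$. We regard $\F^2$ as a $q\times q$ board whose rows and columns are the lines parallel to $e$ and to $f$, respectively.

\begin{definition}
A \emph{rook tour} for $e,f$ is a cyclic sequence $A_0,\dots,A_{m-1}$ of distinct points of $\F^2$ in which every step $A_{i+1}-A_i$, including $A_0-A_{m-1}$, is a multiple of $e$ or of $f$.
\end{definition}

\begin{lemma}\label{tour}
Let $q\ge3$ and $3\le m\le q^2-q+2$. There is a rook tour of length $m$ for $e,f$. If $m\ge4$, it can be chosen so that the line through $A_{m-1}$ and $A_0$ contains no third point of the tour.
\end{lemma}
\begin{proof}
For $m=3$, take three points in a row. For $m\ge4$, put $t=\min\{q,\lfloor m/2\rfloor\}\ge2$. Then $2t\le m\le 2+(t-1)q$, so we can write $m=m_1+\dots+m_t$ with $m_1=2$ and $2\le m_i\le q$.

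Choose columns $k_1,\dots,k_t$ and $k_{t+1}=k_1$ with $k_i\ne k_{i+1}$ for all $i$: alternate two columns, and use a third for $k_t$ if $t$ is odd. For $i=1,\dots,t$, visit $m_i$ points of row $i$, beginning in column $k_i$ and ending in column $k_{i+1}$. This is a rook tour. Number it so that its two points in row $1$ are $A_{m-1}$ and $A_0$.
\end{proof}

\begin{theorem}\label{thm6}
For a prime power $q\ge3$, linear MDS $(n,6)_q$ symbol-pair codes exist whenever $6\le n\le 2q^2-2q+4$.
\end{theorem}
\begin{proof}
Since $q+1\ge4$, there are four pairwise independent vectors $e,f,e',f'$ in $\F^2$. Lemma \ref{tour} gives a tour $(A_i)$ of length $m=\lceil n/2\rceil$ for $e,f$, and a tour $(B_j)$ of length $\lfloor n/2\rfloor$ for $e',f'$. No step of the first tour is parallel to a step of the second. Define a code by the four scalar equations
\[
\sum_i u_i=0,\qquad \sum_j v_j=0,\qquad \sum_i u_iA_i+\sum_j v_jB_j=0 .
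\]
By Lemma \ref{crit}, it is enough to rule out a nonzero codeword ${\bf c}$ with $w_p({\bf c})\le5$.

Suppose that ${\bf u}$ and ${\bf v}$ are both nonzero. Each has weight at least $2$ by the first two equations. By Proposition \ref{weight}(a), each has weight exactly $2$ and ${\bf c}$ has a single run. So the two nonzero entries of ${\bf u}$ belong to consecutive points of the first tour, and they are negatives of each other. The same holds for ${\bf v}$ and the second tour. The last equation now says that a step of one tour is parallel to a step of the other, a contradiction.

Suppose that one of ${\bf u},{\bf v}$ is zero. The other is then an affine dependence among distinct points, so $w_H({\bf c})\ge3$. By Proposition \ref{weight}(b), $w_H({\bf c})=3$, $n$ is odd and $c_{n-1}c_0\ne0$. Thus $m\ge4$, and $A_{m-1}$, $A_0$ and a third point $A_i$ are collinear. This contradicts the choice of the tour.
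\end{proof}

\section{MDS symbol-pair codes from Reed--Solomon codes}\label{sec5}

We use the following form of the Vandermonde determinant. If $x_0,x_1,\dots$ are distinct and a nonzero vector ${\bf z}$ satisfies $\sum_i z_ix_i^k=0$ for $0\le k<t$, then $w_H({\bf z})\ge t+1$. Here $0^0=1$.

\begin{theorem}\label{thmd}
For a prime power $q$, linear MDS $(n,d)_q$ symbol-pair codes exist whenever $5\le d\le n\le 2q$.
\end{theorem}
\begin{proof}
Put $a=\lceil(d-3)/2\rceil$ and $b=\lfloor(d-3)/2\rfloor$, and choose $\lceil n/2\rceil$ distinct elements $x_0,x_1,\dots$ of $\F$. Define a code by the $a+b+1=d-2$ equations
\begin{gather*}
\sum_i u_ix_i^k=0\quad(0\le k<a),\qquad\quad
\sum_j v_jx_j^k=0\quad(0\le k<b),\\
\sum_i u_ix_i^a+\sum_j v_jx_j^b=0 .
\end{gather*}
Let ${\bf c}$ be a nonzero codeword.

If ${\bf u}$ and ${\bf v}$ are both nonzero, then $w_H({\bf c})\ge(a+1)+(b+1)=d-1$. Since $n\ge d$, Proposition \ref{weight}(a) gives $w_p({\bf c})\ge d$.

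If ${\bf v}={\bf 0}$, the last equation is one more Vandermonde equation for ${\bf u}$, so $w_H({\bf u})\ge a+2$. Proposition \ref{weight}(b) gives $w_p({\bf c})\ge2a+3\ge d$.

If ${\bf u}={\bf 0}$, then likewise $w_H({\bf v})\ge b+2$. As $c_0=0$, Proposition \ref{weight}(b) gives $w_p({\bf c})\ge2b+4\ge d$.

Lemma \ref{crit} completes the proof.
\end{proof}

\begin{remark}
Theorems \ref{thm6} and \ref{thmd} use different codes from those in \cite{DGZZZ}. The ovoid and elliptic curve codes there have Hamming distance at least $d-2$, whereas ours in general have Hamming distance about $d/2$. The existence theorems of \cite{DGZZZ} place no condition on the Hamming distance.
\end{remark}

\section{Conclusion}\label{sec6}

The three existence theorems of \cite{DGZZZ} follow from one cyclic word, a pair of rook tours and the Vandermonde determinant. The constructions also raise the upper limit on the length from $q^2+1$ to $2q^2-2q+4$ for pair-distance $6$, and from about $q+2\sqrt q$ to $2q$ for larger pair-distances. We do not claim that these two limits are optimal.

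\begin{thebibliography}{9}

\bibitem{CB} Y. Cassuto and M. Blaum, Codes for symbol-pair read channels, \emph{IEEE Trans. Inform. Theory} 57 (2011), 8011--8020.

\bibitem{CJKWY} Y. M. Chee, L. Ji, H. M. Kiah, C. Wang and J. Yin, Maximum distance separable codes for symbol-pair read channels, \emph{IEEE Trans. Inform. Theory} 59 (2013), 7259--7267.

\bibitem{DGZZZ} B. Ding, G. Ge, J. Zhang, T. Zhang and Y. Zhang, New constructions of MDS symbol-pair codes, arXiv:1605.08859.

\bibitem{DZG} B. Ding, T. Zhang and G. Ge, Maximum distance separable codes for $b$-symbol read channels, arXiv:1609.09236.

\bibitem{HZWL} J. He, Z. Zhang, X. Wang and Z. Lin, MDS and AMDS symbol-pair codes from three families of simple root cyclic codes, arXiv:2610.14435.

\bibitem{KZZLC} X. Kai, S. Zhu, Y. Zhao, H. Luo and Z. Chen, New MDS symbol-pair codes from repeated-root codes, \emph{IEEE Commun. Lett.} 22 (2018), 462--465.

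\bibitem{LELP} G. Luo, M. F. Ezerman, S. Ling and X. Pan, New families of MDS symbol-pair codes from matrix-product codes, \emph{IEEE Trans. Inform. Theory} 69 (2023), 1567--1587.

\bibitem{McG} S. McGuinness, Cyclic orderings of paving matroids, arXiv:2308.12239.

\end{thebibliography}
\end{document}
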